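\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defns}[equation]{Definitions}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Cohomology rings of symmetric powers]
{On the integral cohomology rings of\\ symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

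\begin{abstract}
The homology groups of symmetric powers have been known since the
1960s, but explicit integral cup products have been available only
modulo torsion, or for special spaces. We determine the integral
cohomology ring of the $n$th symmetric power of every connected CW
complex of finite type, for every $n$. At each prime it is the
cohomology of an explicit minimal complex, whose multiplication is
written down from the cup product of the original space. The proof
equips a divided power complex of Cartan's type with a diagonal. As
applications, we describe all symmetric squares in closed form, and
extend Boote and Ray's presentation for complex and quaternionic
projective spaces to all symmetric powers of all even spaces. We also
answer a question of Gugnin: the ring is determined by the integral
cohomology ring of the space when the latter is torsion free, but not
in general.
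\end{abstract}

\maketitle

\section{Introduction}\label{in}

The $n$th \emph{symmetric power} $SP^n(X)$ of a space $X$ is the orbit
space of $X^n$ under permutation of the factors. Its additive
invariants are classical. Dold \cite{dold} proved that its homology
groups depend only on those of $X$, Nakaoka \cite{nak2} calculated its
mod $p$ cohomology when $X$ is a sphere, and Milgram \cite{mil} found
its homology for every $X$ of finite type. Cup products have proved
more resistant. They are known for Riemann surfaces \cite{mac}, for
$2$-dimensional complexes \cite{ks}, and for symmetric squares with
mod $2$ coefficients \cite{nak1}. Over the integers, Boote and Ray
\cite[Theorem 1.1]{br} gave generators and relations for
$H^*(SP^2(\bK P^m))$, where $\bK=\bC$ or $\bH$. They also announced an
extension to the symmetric squares of \emph{even} spaces, whose
cohomology is torsion free and vanishes in odd dimensions.

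Our purpose is to remove the restrictions on both $X$ and $n$.
Throughout, $X$ is a connected CW complex of finite type, and $H^*$
denotes unreduced cohomology, with integer coefficients unless others
are shown.

Fix a prime $p$, and let $R=\bZ_{(p)}$. The reduced cochains of $X$
over $R$ are chain equivalent to a free complex $V$ whose differential
is divisible by $p$, and the cup product transfers to a cochain map
$\cup\colon V\otimes V\to V$. Definitions \ref{defu} list the basis of
a complex $E$ that depends only on the ranks of $V$, and whose dual
$E^*$ is a sum of copies of $p\colon R\to R$. Each of these copies has
a \emph{weight} $p^\ell$ with $\ell\geq1$, and $V$ has weight $1$. We
write $S(-)$ for the algebra that is polynomial on even dimensional
generators and exterior on odd; weights add under its multiplication.
The following statement summarises Theorems \ref{local} and
\ref{glue}.

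\begin{thm}\label{main}
For every $X$, $n$ and $p$, the ring $H^*(SP^n(X);R)$ is isomorphic to
the cohomology of the complex
\[
A_n\;=\;S(V\oplus E^*)\big/(\text{\rm monomials of weight}>n),
\]
equipped with a product $*$. When $p$ is odd, it is given on
generators $a_i$, $b_j$ by
\begin{equation}\label{qshuffle}
(a_1\cdots a_k)*(b_1\cdots b_l)\;=\;\sum\pm
\prod_{(i,j)\ \text{\rm matched}}\!(a_i\cup b_j)
\prod_{i\ \text{\rm unmatched}}\!a_i
\prod_{j\ \text{\rm unmatched}}\!b_j\,;
\end{equation}
the sum runs over all partial matchings of the $a_i$ with the $b_j$,
the signs follow Koszul's rule, and $\cup$ is extended by zero on
$E^*$. When $p=2$ there are further terms, which are specified by
\eqref{psicrit} and \eqref{star}. The integral ring $H^*(SP^n(X))$ is
the fibre product of these rings over $H^*(SP^n(X);\bQ)$.
\end{thm}

The cohomology of $A_n$ has an explicit basis of cocycles (Remark
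\ref{basis}), so the theorem supplies a complete multiplication table.
We do not seek a minimal presentation for general $X$. For $n=2$ the
answer takes a closed form for every $X$, given in Theorem
\ref{squares}. For even $X$ and every $n$, Theorem \ref{even} gives
generators and relations over a ring that depends only on the Betti
numbers of $X$; the theorem of \cite{br} is its case $n=2$,
$X=\bK P^m$.

The closest general result is due to Gugnin \cite{gug}, who computed
$H^*(SP^n(X))$ modulo torsion. He asked whether the whole ring is a
functor of $H^*(X)$, and expected a negative answer. Zakharov
\cite[\S7.2]{zak} has recently treated suspensions by means of derived
functors, and records the same expectation for $n=2$, in view of
Palermo's work \cite{pal} on Cartesian products. Corollary
\ref{spectrum} and Proposition \ref{counter} settle the question as
follows.

\begin{thm}\label{question}
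The ring $H^*(SP^n(X))$ is determined by the rings $H^*(X;\bZ/q)$ for
$q\geq0$, with their coefficient and Bockstein homomorphisms. If
$H^*(X)$ is torsion free, then it is determined by the ring $H^*(X)$
alone. However, there are simply connected finite $4$-dimensional
complexes $X$ and $Y$ with isomorphic integral cohomology rings, such
that the graded rings $H^*(SP^n(X))$ and $H^*(SP^n(Y))$ are not
isomorphic for any $2\leq n<\infty$.
\end{thm}

Our method has three ancestors. Dold \cite{dold} regards the chains of
$SP^\infty(X)$ as a simplicial symmetric algebra, and exploits its
homotopy invariance. Cartan \cite[Expos\'e 11]{car} builds integral
models for Eilenberg--Mac\,Lane spaces from divided power complexes,
and Milgram \cite{mil} filters such models to reach finite symmetric
powers. Kallel and Salvatore \cite{ks} compute the diagonal on a
multiplicative model when $X$ has dimension $2$. The task here is to
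find the diagonal in general. We reduce this to its values on
generators, and show that most of the generators which do not come
from $X$ are primitive; the exceptions occur only for $p=2$, and obey
a quadratic recursion. Formula \eqref{qshuffle} is a commutative
version of the quasi-shuffle product \cite{hof}, and governs the
torsion free quotient in \cite{gug}. We note also that Swan
\cite{swan} gave a different chain level construction for cyclic
powers, which applies to $SP^2(X)$ and carries its cup product.

The remaining sections are listed below, and are followed by an
Appendix containing two tables.
\begin{enumerate}
\item[\ref{dp}.] Divided powers and chain homotopies
\item[\ref{modp}.] Mod $p$ homology
\item[\ref{prim}.] Primitive classes
\item[\ref{loc}.] Local cohomology rings
\item[\ref{sq}.] Symmetric squares
\item[\ref{int}.] Integral cohomology rings
\item[\ref{ev}.] Even spaces and projective spaces.
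\end{enumerate}

\section{Divided powers and chain homotopies}\label{dp}

This section translates the problem into simplicial algebra, and
provides a way of comparing multiplicative chain maps. Until the end
of \S\ref{sq} the prime $p$ is fixed, with $R=\bZ_{(p)}$ and
$\bF=\bZ/p$. The dimension of an element $u$ is written $|u|$. We
denote normalised chains by $N$, the inverse Dold--Kan functor by $K$,
and the shuffle map by $\nabla$.

Symmetric powers preserve homotopy equivalences, so we may replace $X$
by a simplicial set with a single vertex $*$. Let $P=\tilde R[X]$ be
the simplicial module spanned by the elements $\bar x=x-*$. The
simplicial algebra $R[SP^\infty(X)]$ is polynomial on the simplices
$x\neq *$, and the substitution $x=1+\bar x$ identifies it with the
symmetric algebra $\Sym P$. Then
\begin{equation}\label{split}
R[SP^n(X)]\;=\;\bigoplus_{w\leq n}\Sym^wP,
\end{equation}
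and we say that $\Sym^wP$ has \emph{weight} $w$. The diagonal induces
the algebra homomorphism $\Delta\colon\Sym P\to\Sym P\otimes\Sym P$
for which
\begin{equation}\label{diag}
\Delta\bar x\;=\;\bar x\otimes1+1\otimes\bar x+\bar\Delta\bar x,
\qquad\text{where}\quad\bar\Delta\bar x=\bar x\otimes\bar x.
\end{equation}

Choose a chain equivalence $\phi\colon C\to NP$, where $C$ is a direct
sum of complexes $R$ and $p^k\colon R\to R$ with $k\geq1$, and fix the
corresponding basis. Then $C$ has finite type and lies in positive
dimensions. Choose also a chain map $\delta\colon C\to C\otimes C$
such that
\begin{equation}\label{delta}
\nabla(\phi\otimes\phi)\,\delta\;\simeq\;N(\bar\Delta)\,\phi .
\end{equation}
The complex $V$ of \S\ref{in} is the dual of $C$, and $\cup$ is the
transpose of $\delta$.

For any free chain complex $U$ in positive dimensions, let $\Gamma(U)$
be the $R$-subalgebra of $S(U\otimes\bQ)$ generated by $U$ and the
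elements $\gamma_k(u)=u^k/k!$ with $|u|$ even. A basis of $U$ gives a
basis of \emph{monomials} $\prod\gamma_{k_i}(u_i)$, in which
$k_i\leq1$ when $|u_i|$ is odd. The differential $\partial$ extends as
a derivation, and $\Gamma(U\oplus U')=\Gamma(U)\otimes\Gamma(U')$.

Call a differential graded $R$-algebra \emph{divided} if it is torsion
free and graded commutative, and $k!$ divides $x^k$ whenever $|x|$ is
even and positive. For example, $\Gamma(U)$ is divided. By extending
scalars to $\bQ$, we see that a chain map $g$ from $U$ to a divided
algebra extends uniquely to a map $\tilde g$ of differential graded
algebras on $\Gamma(U)$.

\begin{lem}\label{homotopy}
Let $A$ be a simplicial commutative algebra that is free over $R$ in
each dimension. Then $NA$ is divided under the shuffle product. If
$g,g'\colon U\to NA$ are chain homotopic, then so are $\tilde g$ and
$\tilde g'$.
\end{lem}
\begin{proof}
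The algebra $NA$ is torsion free and graded commutative. For $x$ of
dimension $m>0$, the power $x^k$ is a signed sum indexed by the
ordered partitions of a set of size $km$ into $k$ blocks of size $m$.
The symmetric group permutes the blocks freely, and leaves the signed
terms unchanged when $m$ is even. So $x^k$ is $k!$ times a sum over
orbits, as observed by Cartan.

The map $g$ corresponds to a simplicial map $KU\to A$, which extends
to an algebra map $G\colon\Sym KU\to A$. By uniqueness,
$\tilde g=N(G)\,\tilde\eta$, where $\eta\colon U\to N\Sym KU$ is the
inclusion of weight $1$. Chain homotopies correspond to simplicial
homotopies, and these are preserved by any functor applied
dimensionwise \cite{dold}. So $G\simeq G'$, whence
$\tilde g\simeq\tilde g'$.
\end{proof}

\begin{lem}\label{moore}
Let $M$ have basis $e,f$ with $\partial e=qf$ and $q\neq0$, and let
$D$ be a torsion free complex over $R$ or $\bZ$. Then $g\mapsto[g(e)]$
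is a bijection from the chain homotopy classes of maps $M\to D$ to
$H_{|e|}(D/qD)$.
\end{lem}
\begin{proof}
A chain map is the same as an element $g(e)$ whose boundary is
divisible by $q$. If $g(e)=\partial x+qy$, then $e\mapsto x$,
$f\mapsto y$ is a null homotopy, and conversely.
\end{proof}

\section{Mod $p$ homology}\label{modp}

We now select generators for the mod $p$ homology of $\Sym P$, in a
form that is adapted to the Bockstein homomorphism $\beta$.

Here $P$ may be any simplicial free $R$-module with $P_0=0$ and
finitely generated homotopy groups. Write
$H(P)=\pi_*(\Sym P\otimes\bF)$. This is a connected Hopf algebra,
bigraded by dimension and weight, whose coproduct $\Delta_0$ is
induced by the diagonal $P\to P\oplus P$. The Bockstein preserves
weight, and is a derivation and a coderivation. Let $Q(P)$ be the
space of primitives for $\Delta_0$, and $Q_{>1}(P)$ its part of weight
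greater than $1$. As a Hopf algebra, $H(P)$ depends only on the
homotopy type of $P\otimes\bF$; also
\begin{equation}\label{additive}
H(P\oplus P')=H(P)\otimes H(P')\quad\text{and}\quad
Q(P\oplus P')=Q(P)\oplus Q(P').
\end{equation}
For $P(a)=\tilde R[S^a]$, the map $\bar\Delta$ is null homotopic, so
$\Delta$ induces $\Delta_0$. By the Dold--Thom theorem \cite{dt},
$H(P(a))$ is therefore the Hopf algebra $H_*(K(\bZ,a);\bF)$. Every
$P\otimes\bF$ is homotopy equivalent to a sum of modules
$P(a)\otimes\bF$.

We use Cartan's divided powers on the homotopy of a simplicial
commutative $\bF$-algebra \cite[Expos\'es 7, 8]{car}, \cite{dwy}.
These are natural operations $\gamma_k\colon\pi_m\to\pi_{km}$, defined
for even $m\geq2$, and for all $m\geq2$ when $p=2$. They satisfy the
usual divided power identities, and for even $m$ they are given on
cycles by the orbit sums of Lemma \ref{homotopy}. When $p=2$ they
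satisfy
\begin{equation}\label{gamma}
x^2=0,\qquad\gamma_2(x+y)=\gamma_2x+\gamma_2y+xy,\qquad
\gamma_k(xy)=0\ \ (k\geq2),
\end{equation}
for classes $x,y$ of positive dimension, wherever the terms are
defined.

\begin{defns}\label{defu}
Consider sequences
$I=(s_1,\epsilon_1,s_2,\dots,\epsilon_{\ell-1},s_\ell)$ of integers,
with $\ell\geq1$, $\epsilon_j\in\{0,1\}$, $s_\ell\geq1$ and
$s_j\geq ps_{j+1}+\epsilon_j$. Put
$|I|=2(p-1)\sum s_j+\sum\epsilon_j$. We call $I$
\emph{$a$-admissible} if $2ps_1<a+|I|$, and \emph{$a$-critical} if in
addition $p=2$ and $4s_1+1=a+|I|$.

The complex $E$ has a pair of basis elements $e_{c,I}$, $f_{c,I}$ for
each basis element $c$ of $C$ and each $|c|$-admissible $I$. Both have
weight $p^\ell$, and
\[
|f_{c,I}|=|c|+|I|,\qquad|e_{c,I}|=|c|+|I|+1,\qquad
\partial e_{c,I}=pf_{c,I}.
\]
The pair and its members are \emph{critical} if $I$ is $|c|$-critical.
Finally $U=C\oplus E$, where $C$ has weight $1$.
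\end{defns}

A critical pair has a \emph{root} $y$, which is a basis element of
$U$. If $\ell=1$, then $y=c$. Otherwise write $I=(s_1,\epsilon_1,I')$,
and let $y$ be $f_{c,I'}$ or $e_{c,I'}$ according as $\epsilon_1=0$ or
$1$. Then $|y|=2s_1+1$, and $e_{c,I}$ has twice the dimension and
twice the weight of $y$. Given that $|c|+|I'|+\epsilon_1=2s_1+1$, the
inequalities $s_1\geq2s_2+\epsilon_1$ and $4s_2<|c|+|I'|$ are
equivalent. So for $p=2$, \emph{taking roots is a bijection from the
critical pairs to the basis elements of $U$ of odd dimension
$\geq3$}. Critical elements $e_{c,I}$ have even dimension, and are
never roots.

Write $\cP^I=\cP^{s_1}\beta^{\epsilon_1}\cdots
\beta^{\epsilon_{\ell-1}}\cP^{s_\ell}$ for the corresponding Steenrod
operation, where $\cP^s=Sq^{2s}$ if $p=2$. We quote the following
classical results.

\begin{thm}[Serre \cite{ser}, Cartan \cite{car}, Nakaoka \cite{nak2};
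see also \cite{mil}]\label{classical}
The algebra $H^*(K(\bZ,a);\bF)$ is generated by the fundamental class
$\iota$, the classes $\cP^I\iota$ for $a$-admissible $I$, and the
classes $\beta\cP^I\iota$ for those such $I$ that are not
$a$-critical. It is free graded commutative on them if $p$ is odd,
polynomial if $p=2$ and $a\geq2$, and exterior on $\iota$ if $a=1$.
Give $\iota$ weight $1$ and the other generators weight $p^\ell$. Then
$\dim H^i(SP^n(S^a);\bF)$ is the number of basic monomials of
dimension $i$ and weight $\leq n$.
\end{thm}

For $a$-critical $I$, the class $\cP^I\iota$ has the form
$Sq^{|\xi|-1}\xi$, so that $\beta\cP^I\iota=\xi^2$. By the bijection
above, $\xi$ runs once through the generators of odd dimension $\geq3$.

\begin{lem}\label{free}
Let $\{q_i\}$ be a bihomogeneous basis of $Q(P)$. Then the monomials
$\prod\gamma_{k_i}(q_i)$ form a basis of $H(P)$, where $k_i\leq1$ if
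$q_i$ has no divided powers. If $NP\simeq C$, then the $q_i$ have the
same dimensions and weights as the basis elements of $U$, with the
critical $e_{c,I}$ omitted.
\end{lem}
\begin{proof}
Naturality gives
$\Delta_0\gamma_k(q_i)=\sum_j\gamma_j(q_i)\otimes\gamma_{k-j}(q_i)$.
The formal monomials therefore span a connected coalgebra that maps to
$H(P)$. Its primitives are spanned by the $q_i$, so the map is
injective on primitives, and hence injective. By \eqref{additive} and
Theorem \ref{classical}, the dual algebra of $H(P)$ is a tensor
product of polynomial and exterior algebras, whose indecomposables are
dual to $Q(P)$. Counting dimensions shows that the map is bijective.

It follows that the bigraded Poincar\'e series of $H(P)$ determines
that of $Q(P)$, by induction on dimension. The former is given by
\eqref{split}, \eqref{additive} and the last part of Theorem
\ref{classical}, and the second claim follows.
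\end{proof}

When $p=2$, let $Q_{od}(P)$ be the part of $Q(P)$ in odd dimensions
$\geq3$, and define
\[
\kappa(y)\;=\;\beta\gamma_2y+y\,\beta y\qquad
\text{for $y$ in $Q_{od}(P)$}.
\]
By \eqref{gamma}, $\kappa$ is linear and
$\beta\kappa(y)=(\beta y)^2=0$. The reduced coproducts of
$\beta\gamma_2y$ and $y\,\beta y$ both equal
$\beta y\otimes y+y\otimes\beta y$, so $\kappa(y)$ lies in
$Q_{>1}(P)$. When $p$ is odd, put $Q_{od}(P)=0$. In either case we
obtain a natural complex
\[
J(P)\;=\;Q_{>1}(P)\oplus Q_{od}(P),\qquad
(q,y)\longmapsto(\beta q+\kappa y,\,0),
\]
where dimension and weight are doubled on the second summand.

\begin{lem}\label{acyclic}
The complex $J(P)$ is acyclic.
\end{lem}
\begin{proof}
Suppose first that $P=P(a)$. Then $Q_{>1}(P)$ is dual to the
indecomposables of $H^*(K(\bZ,a);\bF)$ in dimensions $>a$. By Theorem
\ref{classical}, their $\beta$-cohomology vanishes if $p$ is odd, and
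has basis the classes $Sq^{|\xi|-1}\xi$ if $p=2$. The latter classes
are primitive, so they annihilate products, and
\[
\br{Sq^{|\xi|-1}\xi,\,\kappa y}\;=\;\br{\xi^2,\gamma_2y}\;=\;
\br{\xi\otimes\xi,\,y\otimes y}\;=\;\br{\xi,y}.
\]
The classes $\xi$ form a basis of the dual of $Q_{od}(P)$. Hence
$\kappa$ induces an isomorphism from $Q_{od}(P)$ to the
$\beta$-homology of $Q_{>1}(P)$, as required.

In general we may take $P=KC$, with $\partial C\subseteq pC$. The
sequences $0\to C_{<a}\to C_{\leq a}\to C_a\to0$ of complexes split
mod $p$, so they induce short exact sequences of the complexes $J$, by
\eqref{additive}. Since $KC_a$ is a sum of copies of $P(a)$, induction
on $a$ completes the proof.
\end{proof}

\begin{prop}\label{gens}
Suppose that $NP\simeq C$. For each basis element $u$ of $U$ there is
a class $\hat u$ in $H(P)$, of the same dimension and weight, such
that:
\begin{enumerate}
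\item $\hat c$ is the class of $c$ in $\pi_*(P\otimes\bF)$;
\item for a non-critical pair, $\hat e$ is primitive and
$\hat f=\beta\hat e$;
\item for a critical pair with root $y$, we have
$\hat e=\gamma_2\hat y$ and $\hat f=\kappa(\hat y)$;
\item the monomials $\prod\gamma_{k_i}(\hat u_i)$, with $k_i\leq1$
when $|u_i|$ is odd, form a basis of $H(P)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{acyclic}, $\kappa$ is injective and
$Q_{>1}=\kappa(Q_{od})\oplus Q'$, where $Q'$ is a bigraded subcomplex
on which $\beta$ is acyclic. By Lemma \ref{free} and the bijection
given by roots, $Q'$ has the same bigraded dimensions as the span of
the non-critical pairs. An acyclic complex of vector spaces that is
bounded below is determined by its dimensions, so $Q'$ has a basis
satisfying (2). Now use (1) and (3) as definitions, by induction on
weight. The same induction shows that the $\hat u$, with the critical
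$\hat e$ omitted, form a basis of $Q(P)$. Finally, (4) is a
restatement of Lemma \ref{free}, because
$\gamma_{2k+\epsilon}(\hat y)=\hat y^{\epsilon}\gamma_k(\gamma_2\hat y)$
for $\epsilon=0,1$ when $p=2$.
\end{proof}

\section{Primitive classes}\label{prim}

The coproducts $\Delta$ and $\Delta_0$ differ when $X$ has non-trivial
cup products. In this section we prove that they nevertheless agree on
$Q_{>1}(P)$. For $p=2$ this is closely related to Dwyer's formula
\cite{dwy} for higher divided squares of a product; the argument below
applies to all primes.

We work with simplicial $\bF$-vector spaces, for which $H$ and $Q$ are
defined as before. Let
\[
j\colon\Sym(P\otimes P')\lra\Sym P\otimes\Sym P'
\]
be the algebra map that extends the inclusion of $P\otimes P'$.

\begin{lem}\label{vanish}
The homomorphism $j_*$ annihilates $Q_{>1}(P\otimes P')$.
\end{lem}
\begin{proof}
By \eqref{additive} and naturality, we may take $P=T\otimes L$ and
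$P'=\tilde\bF[S^b]$, where $T=\tilde\bF[S^{a-1}]$,
$L=\tilde\bF[S^1]$ and $a,b\geq1$. Let $q$ be primitive, of weight
$w\geq2$. The diagonal of $P'$ induces the diagonal of $P\otimes P'$,
so naturality of $j$ shows that $j_*q$ lies in $H(P)\otimes Q(P')$.

For any simplicial vector space $W$, define
\[
\sigma\colon\Sym^w(W)\otimes T\lra\Sym^w(W\otimes T),\qquad
x_1\cdots x_w\otimes t\longmapsto\prod_i(x_i\otimes t),
\]
where $t$ runs through the basis of $T$ given by simplices. When
$W=P'$, this is the weight $w$ part of the map induced by
\[
SP^\infty(S^b)\wedge S^{a-1}\lra SP^\infty(S^b\wedge S^{a-1}).
\]
That map pulls the fundamental class back to the suspension of
$\iota$. By Theorem \ref{classical} and stability of the Steenrod
operations, the suspension of every algebra generator of
$H^*(K(\bZ,b);\bF)$ is a pullback. A primitive homology class vanishes
on decomposables, so it is detected by these generators. Thus
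$\sigma_*$ is injective on the weight $w$ part of $Q(P')\otimes\pi_*T$.
It therefore suffices to prove that
\[
(1\otimes\sigma)(j\otimes1)=j\sigma\colon\;
\Sym^w(P\otimes P')\otimes T\lra\Sym^w(P)\otimes\Sym^w(P'\otimes T)
\]
is zero on homotopy groups.

Let $\tau$ interchange the outer factors of
$T\otimes L\otimes P'\otimes T$. The homotopy of this simplicial
vector space has total dimension $1$, so $\tau\simeq\pm1$, and
$j\sigma$ is homotopic to $\pm j\Sym^w(\tau)\,\sigma$. The composite
$j\Sym^w(\tau)\,\sigma$ is given by
\[
\prod_i(t_i\otimes l_i\otimes x_i)\otimes t\;\longmapsto\;
\prod_i(t\otimes l_i)\otimes\prod_i(x_i\otimes t_i),
\]
so it factors through $\Sym^w(L)\otimes\Sym^w(P'\otimes T)\otimes T$.
This is acyclic, because $SP^\infty(S^1)\simeq S^1$ implies that
$\Sym^w(L)$ is acyclic for $w\geq2$.
\end{proof}

\begin{prop}\label{primitive}
If $P=\tilde R[X]$, then $\Delta_*q=q\otimes1+1\otimes q$ for every
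$q$ in $Q_{>1}(P)$.
\end{prop}
\begin{proof}
By \eqref{diag}, $\Delta$ is the composite of the iterated additive
coproduct $\Sym P\to(\Sym P)^{\otimes3}$ with the map
$x\otimes y\otimes z\mapsto(x\otimes y)\cdot j\Sym(\bar\Delta)z$. Hence
\[
\Delta_*q\;=\;q\otimes1+1\otimes q+j_*\Sym(\bar\Delta)_*q .
\]
The class $\Sym(\bar\Delta)_*q$ lies in $Q_{>1}(P\otimes P)$, so the
last term vanishes by Lemma \ref{vanish}.
\end{proof}

\section{Local cohomology rings}\label{loc}

Here we assemble the chain model of $SP^n(X)$ together with its
diagonal, and dualise it. Let $P=\tilde R[X]$, and write $\Gamma$ for
$\Gamma(U)$. Let $\bar\Gamma$ be its augmentation ideal, and $F_n$ its
subcomplex of weight $\leq n$. The differential of $\Gamma$ is
divisible by $p$.

We define a chain map $\psi\colon U\to\Gamma\otimes\Gamma$ by
induction on weight. Put
\begin{equation}\label{psic}
\psi(c)=c\otimes1+1\otimes c+\delta c\quad\text{and}\quad
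\psi(u)=u\otimes1+1\otimes u,
\end{equation}
for $c$ in $C$ and for $u$ in a non-critical pair. For a critical pair
$e,f$ with root $y$, expand $\psi(y)=\sum_i\lambda_im_i$ in the
monomial basis of $\Gamma\otimes\Gamma$, ordered in any way, and put
\begin{equation}\label{psicrit}
\psi(e)=e\otimes1+1\otimes e+\sum_{i<j}\lambda_i\lambda_j\,m_im_j
\quad\text{and}\quad\psi(f)=\tfrac12\,\partial\psi(e).
\end{equation}
By induction, if $u$ has weight $w$, then $\psi(u)$ lies in
$F_w\otimes F_w$ and is congruent to $u\otimes1+1\otimes u$ modulo
$\bar\Gamma\otimes\bar\Gamma$. Since $\Gamma\otimes\Gamma$ is divided,
$\psi$ extends to a map $\psi\colon\Gamma\to\Gamma\otimes\Gamma$ of
differential graded algebras, and $\psi(F_n)\subseteq F_n\otimes F_n$.

\begin{thm}\label{model}
There is a weight preserving map $\Phi\colon\Gamma\to N\Sym P$ of
differential graded algebras, which extends $\phi$ and is a chain
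equivalence in each weight. It satisfies
\[
N(\Delta)\,\Phi\;\simeq\;\nabla(\Phi\otimes\Phi)\,\psi .
\]
\end{thm}
\begin{proof}
Square brackets will denote mod $p$ homology classes. Let $\Phi=\phi$
on $C$. For each pair $e,f$, choose a chain $\Phi(e)$ of the correct
weight such that
\[
[\Phi e]=\hat e\ \ \text{(non-critical case)},\qquad
[\Phi e]=\gamma_2[\Phi y]\ \ \text{(critical case, with root $y$)},
\]
and put $\Phi(f)=\partial\Phi(e)/p$. This defines a chain map on $U$
by induction on weight, which extends to $\Gamma$ by Lemma
\ref{homotopy}.

We claim that $[\Phi u]\equiv\hat u$ modulo decomposables, for each
basis element $u$. Equality holds unless $u$ is critical. For a
critical pair, suppose that $[\Phi y]\equiv\hat y$. Then \eqref{gamma}
gives $[\Phi e]\equiv\gamma_2\hat y=\hat e$, and so
$[\Phi f]=\beta[\Phi e]\equiv\beta\gamma_2\hat y\equiv\hat f$. This
proves the claim. When $|u|$ is even, \eqref{gamma} and the sum
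formula for $\gamma_k$ show in turn that
$[\Phi\gamma_k(u)]=\gamma_k[\Phi u]\equiv\gamma_k(\hat u)$.

By Proposition \ref{gens}(4), the algebra map
$\Gamma\otimes\bF\to H(P)$ is therefore onto modulo decomposables, and
hence onto. Both sides have the same finite dimension in each
bidegree, so it is an isomorphism. In each weight, $\Phi$ is thus a
mod $p$ homology isomorphism between free $R$-complexes whose homology
has finite type. It is therefore a chain equivalence.

Now $G=N(\Delta)\Phi$ and $G'=\nabla(\Phi\otimes\Phi)\psi$ are maps of
differential graded algebras from $\Gamma$ to
$N(\Sym P\otimes\Sym P)$. By Lemma \ref{homotopy}, it suffices to show
that they are homotopic on each summand of $U$. On $C$, this follows
from \eqref{diag} and \eqref{delta}. On the summand spanned by a pair
$e,f$, Lemma \ref{moore} reduces it to the equation $[Ge]=[G'e]$ in
$H(P)\otimes H(P)$. For a non-critical pair, this is Proposition
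\ref{primitive}.

For a critical pair, we have $[Gy]=[G'y]$ by induction on weight.
Write $[m_i]$ for the class of $\nabla(\Phi\otimes\Phi)m_i$. Every
$m_i$ other than $y\otimes1$ and $1\otimes y$ is a product of two
elements of positive dimension, so that $\gamma_2[m_i]=0$. By
naturality of $\gamma_2$ and \eqref{gamma},
\[
[Ge]\,=\,\gamma_2[Gy]\,=\,\gamma_2\Big(\sum_i\lambda_i[m_i]\Big)
\,=\,[\Phi e]\otimes1+1\otimes[\Phi e]
+\sum_{i<j}\lambda_i\lambda_j[m_i][m_j].
\]
This equals $[G'e]$, by \eqref{psicrit}.
\end{proof}

The graded dual of $\Gamma$ is $S(U^*)=S(V\oplus E^*)$, under the
pairing
\[
\br{a_1\cdots a_k,\,u_1\cdots u_k}\;=\;
\sum_{\pi\in\Sigma_k}\pm\prod_i\br{a_i,u_{\pi(i)}}.
\]
The dual of $F_n$ is the complex $A_n$ of Theorem \ref{main}. Let $*$
be the product transposed to $\psi$, and let
$\mu\colon S(U^*)\otimes S(U^*)\to U^*$ be the transpose of $\psi|_U$.
Since $\psi$ is multiplicative, evaluation on products
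$u_1\cdots u_r$ gives
\begin{equation}\label{star}
(a_1\cdots a_k)*(b_1\cdots b_l)\;=\;
\sum_{\pi}\pm\prod_{B\in\pi}\mu(a_B\otimes b_B).
\end{equation}
Here $\pi$ runs over the partitions of the set of $k+l$ symbols $a_i$,
$b_j$ into non-empty blocks $B$, and $a_B$ and $b_B$ are the products
in $S(U^*)$ of the symbols of each kind in $B$. When $p$ is odd,
\eqref{psic} shows that only singletons and blocks $\{a_i,b_j\}$
contribute, so \eqref{star} becomes \eqref{qshuffle}.

\begin{thm}\label{local}
For every $1\leq n\leq\infty$, there are ring isomorphisms
\[
H^*(SP^n(X);R)\;\cong\;H^*(A_n,*)\quad\text{and}\quad
H^*(SP^n(X);\bF)\;\cong\;(A_n\otimes\bF,*).
\]
\end{thm}
\begin{proof}
By \eqref{split}, $\Phi$ restricts to a chain equivalence from $F_n$
to the chains of $SP^n(X)$. The chains of $SP^n(X)\times SP^n(X)$ form
a direct summand of the complex $N(\Sym P\otimes\Sym P)$, and both
maps in Theorem \ref{model} carry $F_n$ into it. They remain homotopic
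as maps to this summand, as is seen by projecting the homotopy. Since
$\nabla$ is a homotopy inverse of the Alexander--Whitney map, $\psi$
induces the cup product. Finally, the differential of $A_n\otimes\bF$
is zero.
\end{proof}

The product $*$ need only be associative and commutative up to
homotopy, which suffices for cohomology.

\begin{rem}\label{basis}
A basis for $H^*(A_n)$ can be read off directly. The complex $U^*$ is
a sum of complexes $M$ of rank $1$ or $2$, so $A_n$ is a sum of tensor
products of complexes $S^k(M)$. If $M$ is $x\mapsto qy$ and $k\geq1$,
then $S^k(M)$ is $x^k\mapsto kq\,x^{k-1}y$ for $|x|$ even, and
$xy^{k-1}\mapsto qy^k$ for $|x|$ odd. Consider a tensor product of
two-term complexes $x_i\mapsto q_iy_i$, for $1\leq i\leq t$, ordered
so that $q_1$ divides every $q_i$ in $R$. It is the direct sum of the
two-term complexes generated by the cochains $x_1z_2\cdots z_t$, where
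each $z_i$ is $x_i$ or $y_i$. So its cohomology is the free
$R/q_1$-module on the cocycles
$q_1^{-1}\partial(x_1z_2\cdots z_t)$. Factors of rank $1$ simply
multiply these cocycles by monomials, and a summand with no two-term
factor contributes a free generator.
\end{rem}

\section{Symmetric squares}\label{sq}

For $n=2$ the recursion \eqref{psicrit} has a single step, and its
effect can be absorbed into the definition of the complex.

Let $W$ be the quotient of $V\otimes V$ by the elements
$a\otimes b-(-1)^{|a||b|}b\otimes a$, and by $a\otimes a$ for $|a|=1$.
Write $ab$ for the image of $a\otimes b$. Let $a_c$ be the basis of
$V$ dual to that of $C$. Note that $a_ca_c$ has order $2$ when $p=2$
and $|c|\geq3$ is odd. Define a product on the complex
$R\oplus V\oplus W$, with unit $1$, by
\begin{equation}\label{sqprod}
\begin{aligned}
a*b&=ab+a\cup b,\\
(aa')*b&=a\,(a'\cup b)+(-1)^{|a'||b|}(a\cup b)\,a',\\
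a*(bb')&=(a\cup b)\,b'+(-1)^{|a||b|}\,b\,(a\cup b'),\\
(aa')*(bb')&=(-1)^{|a'||b|}(a\cup b)(a'\cup b')
+(-1)^{(|a'|+|b|)|b'|}(a\cup b')(a'\cup b).
\end{aligned}
\end{equation}
These formulae respect the relations in $W$, and show that the square
$aa$ of an odd dimensional element annihilates $V\oplus W$.

\begin{thm}\label{squares}
If $p$ is odd, the ring $H^*(SP^2(X);R)$ is isomorphic to
$H^*(R\oplus V\oplus W)$. If $p=2$, it is isomorphic to
\[
H^*(R\oplus V\oplus W)\;\oplus\;\bF\br{u_{s,c}:0<2s<|c|-1},
\]
where $c$ runs through the basis of $C$. The class $u_{s,c}$ has
dimension $|c|+2s+1$, and annihilates every class of positive
dimension.
\end{thm}
\begin{proof}
For odd $p$ we have $A_2=R\oplus V\oplus W$, and \eqref{sqprod} is
\eqref{qshuffle}.

Let $p=2$. Then $A_2$ is the sum of $R\oplus V\oplus S^2(V)$ and the
complexes $f^*_{c,s}\mapsto\pm2e^*_{c,s}$ for $0<2s<|c|$. Such a pair
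is critical precisely when $2s=|c|-1$, and then its root is $c$. Since
$\partial V\subseteq2V$, the monomial basis splits the complex $W$ as
the sum of $S^2(V)$ and the groups $\bF\br{a_ca_c}$ for odd
$|c|\geq3$. Map $A_2$ to $R\oplus V\oplus W\oplus\bF\br{u_{s,c}}$ by
this splitting, sending $f^*_{c,s}$ to $0$, and $e^*_{c,s}$ to
$a_ca_c$ or $u_{s,c}$ according as it is critical or not. This map
induces an isomorphism on cohomology, and we check that it is
multiplicative.

The elements $e^*_{c,s}$ and $f^*_{c,s}$ annihilate all elements of
positive dimension in $A_2$, by \eqref{star}. For monomials
$\alpha,\alpha'$ in $V\oplus S^2(V)$, the component of
$\alpha*\alpha'$ in $V\oplus S^2(V)$ is given by \eqref{sqprod}, and
non-critical pairs do not occur. It remains to compare the coefficient
of a critical $e^*_{c,s}$ with that of $a_ca_c$, mod $2$. Write
$\delta c=\sum_i\lambda_i\,c'_i\otimes c''_i$. By \eqref{psicrit}, the
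former is the value of $\alpha\otimes\alpha'$ on
\[
c\otimes c\;+\;\sum_i\lambda_i(cc'_i\otimes c''_i+c'_i\otimes cc''_i)
\;+\;\sum_{i<j}\lambda_i\lambda_j\,c'_ic'_j\otimes c''_ic''_j .
\]
Writing $a(c)$ for $\br{a,c}$, the values mod $2$ on $a\otimes b$,
$aa'\otimes b$ and $aa'\otimes bb'$ are
\begin{gather*}
a(c)\,b(c),\qquad a(c)\,(a'\cup b)(c)+(a\cup b)(c)\,a'(c),\\
(a\cup b)(c)\,(a'\cup b')(c)+(a\cup b')(c)\,(a'\cup b)(c)
\end{gather*}
respectively; in the last expression, the terms with $i=j$ occur twice
and cancel. The case $a\otimes bb'$ is symmetrical. These are exactly
the coefficients of $a_ca_c$ in \eqref{sqprod}.
\end{proof}

\section{Integral cohomology rings}\label{int}

In this section we combine the primes, and then prove Theorem
\ref{question}.

Choose a model $C^{\bZ}$ for the reduced integral chains of $X$ that
is a sum of \emph{elementary} complexes $\bZ$ and $q\colon\bZ\to\bZ$,
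where the $q>1$ are prime powers. Choose $\phi$ and $\delta$ over
$\bZ$. For each $p$, we obtain data as in \S\ref{dp} by localising and
discarding the contractible summands; write $A_n^{(p)}$ for the
resulting complex. The sum $C^0$ of the summands $\bZ$ is common to
all primes. Restriction of cocycles to $\Gamma(C^0)$ therefore gives
homomorphisms $\rho_p$ from the groups $H^*(A_n^{(p)})$ to a common
target, namely the rational dual of the weight $\leq n$ part of
$\Gamma(C^0)$.

\begin{thm}\label{glue}
The ring $H^*(SP^n(X))$ is isomorphic to the graded subring of
$\prod_pH^*(A_n^{(p)})$ consisting of the families $(\alpha_p)$ for
which $\rho_p(\alpha_p)$ is independent of $p$.
\end{thm}
\begin{proof}
The inclusion of $\Gamma(C^0)$ in $\Gamma(U)$ is a rational homology
isomorphism in each weight. The restriction of $\Phi$ to $\Gamma(C^0)$
is the multiplicative extension of $\phi$, so its rationalisation does
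not depend on $p$. Hence Theorem \ref{local} identifies the $\rho_p$
with the coefficient homomorphisms to $H^*(SP^n(X);\bQ)$, under one
identification of their target. It remains to note that every finitely
generated abelian group is the fibre product of its localisations over
its rationalisation.
\end{proof}

This completes the proof of Theorem \ref{main}. It shows that the
integral ring depends only on the pair $(C^{\bZ},\delta)$. As in
\cite{pal}, that information can be expressed in terms of cohomology
with cyclic coefficients, where $\bZ/0$ means $\bZ$.

\begin{cor}\label{spectrum}
Let $X$ and $Y$ be connected CW complexes of finite type. Suppose that
there are graded ring isomorphisms
$\theta_q\colon H^*(X;\bZ/q)\to H^*(Y;\bZ/q)$ for all $q\geq0$, which
commute with coefficient homomorphisms and integral Bocksteins. Then
the rings $H^*(SP^n(X))$ and $H^*(SP^n(Y))$ are isomorphic for every
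$n$. If $H^*(X)$ is torsion free, then $\theta_0$ alone suffices.
\end{cor}
\begin{proof}
Let $V_X$ and $V_Y$ be the duals of the integral models. By Lemma
\ref{moore}, there is a cochain map $g\colon V_X\to V_Y$ that sends
the mod $q$ class of $x$ to $\theta_q[x]$, for each elementary summand
$x\mapsto qy$; we include the summands $\bZ\br{x}$ by allowing $q=0$.
The classes $[x]$ generate the cohomology of $V_X$ with all cyclic
coefficients, under coefficient homomorphisms and Bocksteins. So $g$
induces every $\theta_q$, and is a chain equivalence.

The tensor product of $x\mapsto qy$ and $x'\mapsto q'y'$ is
contractible if $q$ and $q'$ are coprime. If $q$ divides $q'$, it is
the sum of two elementary complexes of order $q$, generated by
$x\otimes x'$ and $x\otimes y'$. Thus $V_X\otimes V_X$ is a sum of
contractible complexes and elementary complexes, each of the latter
being generated by a tensor product of two cocycles modulo its order.
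Since every $\theta_q$ is multiplicative, Lemma \ref{moore} shows that
$g$ commutes with $\cup$ up to homotopy. So a single pair
$(C^{\bZ},\delta)$ serves for both spaces. In the torsion free case,
only $q=0$ occurs.
\end{proof}

Now form $X$ from $S^2\times S^2$ by attaching a $3$-cell to the
second factor, with degree $3$, and let
$Y=S^2\vee(S^2\cup_3e^3)\vee S^4$. Both spaces are simply connected,
and have cohomology groups $\bZ$, $0$, $\bZ$, $\bZ/3$, $\bZ$ in
dimensions $0$ to $4$. All products of positive dimensional classes
vanish, because $H^2(X)$ is pulled back from the first factor. So
their integral cohomology rings are isomorphic.

\begin{prop}\label{counter}
For these spaces, the graded rings $H^*(SP^n(X))$ and $H^*(SP^n(Y))$
are not isomorphic for any $2\leq n<\infty$.
\end{prop}
\begin{proof}
Take $p=3$. For both spaces, $V$ has basis $x,a,b,t$ in dimensions
$2,2,3,4$, with $\partial a=3b$. The only non-zero cup products of
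basis elements are $x\cup a=a\cup x=t$ for $X$, and there are none for
$Y$. So the complexes $A_n$ coincide. The group $H^2(A_n)$ is free on
$x$, and $H^{2n+1}(A_n)$ is finite, since the rational cohomology is
even dimensional. Let $K_X$ and $K_Y$ be the subgroups of
$H^{2n+1}(A_n)$ that annihilate $H^2(A_n)$ in the two rings. It is
enough to show that their orders differ.

By \eqref{qshuffle}, we have $x*\alpha=x\alpha$ for $Y$, and
$x*\alpha=x\alpha+D\alpha$ for $X$. Here $D$ is the derivation that
sends $a$ to $t$ and kills the other generators. Grade $A_n$ by the
exponent of $x$, which is preserved by $\partial$ and $D$. Then $K_Y$
is a graded subgroup, and the component of highest exponent of any
element of $K_X$ lies in $K_Y$. So the associated graded group of
$K_X$ embeds in $K_Y$.

The cocycle $a^{n-1}b$ has exponent $0$, and its class lies in $K_Y$
because its weight is $n$. However, $D(a^{n-1}b)=(n-1)\,ta^{n-2}b$ is
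not a coboundary, because it lies in the direct summand
\[
ta^{n-1}\longmapsto3(n-1)\,ta^{n-2}b
\]
of $A_n$. The embedding is therefore not onto in exponent $0$, and
$|K_X|<|K_Y|$.
\end{proof}

\section{Even spaces and projective spaces}\label{ev}

We finish by returning to the setting of \cite{br}. Suppose that $X$
is even, so that $C^{\bZ}=\tilde H_*(X)$ and $\cup$ is the cup product
in cohomology.

No root lies in $C$. Hence $\psi$ maps $\Gamma(E)$ into
$\Gamma(E)\otimes\Gamma(E)$, preserving total weight, and its dual
makes $T_p=H^*(S(E^*))$ into a bigraded ring. For odd $p$, the product
is simply that induced from $S(E^*)$. The part $T_p^+$ of positive
weight is $p$-primary torsion, with the basis of Remark \ref{basis}.
Define
\[
T\;=\;\bZ\oplus\bigoplus_pT_p^+,
\]
where products between different primes are zero. This ring depends
only on the Betti numbers of $X$.

Let $G$ be the symmetric algebra on symbols $r(a)$, which are linear
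in $a\in\tilde H^*(X)$. Put $M(\;)=1$ and
\begin{equation}\label{mobius}
M(a_1,\dots,a_k)\;=\;\sum_\pi\prod_{B\in\pi}
(-1)^{|B|-1}(|B|-1)!\;r\Big(\bigcup_{i\in B}a_i\Big),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$, and the union
sign denotes cup product.

\begin{thm}\label{even}
For any even $X$ and any $n\geq1$, there is a ring isomorphism
\[
H^*(SP^n(X))\;\cong\;(G\otimes T)/J_n .
\]
The ideal $J_n$ is spanned by the elements
$M(a_1,\dots,a_k)\otimes t$, where $t$ has weight $w$ and $k+w>n$; it
is generated by those with $k=\max(n+1-w,0)$. The class $r(a)$ pulls
back to $\sum_i\mathrm{pr}_i^*(a)$ in $H^*(X^n)$.
\end{thm}
\begin{proof}
At each prime, $A_\infty$ is the tensor product of $(S(V),*)$ and
$(S(E^*),*)$. The first factor is free with zero differential, and its
product is \eqref{qshuffle}. Hence
\[
a_1*\dots*a_k\;=\;\sum_\pi\prod_{B\in\pi}\Big(\bigcup_{i\in B}a_i\Big).
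\]
This is triangular with respect to weight, so $r(a)\mapsto a$ defines
a ring isomorphism $G\otimes R\to(S(V),*)$. By M\"obius inversion on
the lattice of partitions, it sends $M(a_1,\dots,a_k)$ to the monomial
$a_1\cdots a_k$, of weight $k$. Now $H^*(A_n)$ is the quotient of
$H^*(A_\infty)=G\otimes T_p$ by its part of weight $>n$. The summand
$G$ is common to all primes, and $G\otimes T_p^+$ is $p$-primary
torsion, so Theorem \ref{glue} yields the isomorphism.

The claim about generators follows from the case $l=1$ of
\eqref{qshuffle}, which reads
\[
M(a_1,\dots,a_{k+1})=M(a_1,\dots,a_k)\,r(a_{k+1})
-\sum_{i\leq k}M(a_1,\dots,a_i\cup a_{k+1},\dots,a_k).
\]
Finally, $r(a)$ is pulled back along the projection $\Sym P\to P$,
which sends $\prod_i(1+\bar x_i)$ to $\sum_i\bar x_i$.
\end{proof}

Let $X=\bK P^m$, so that $H^*(X)=\bZ[z]/(z^{m+1})$ with $|z|=d=2$ or
$4$. Write $r_j=r(z^j)$, which is zero for $j>m$, and
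$M_{j_1\dots j_k}=M(z^{j_1},\dots,z^{j_k})$. Then
$G=\bZ[r_1,\dots,r_m]$, and Theorem \ref{even} applies for all $n$. In
positive weights $\leq3$, the ring $T$ is spanned by classes $u_{s,j}$
of order and weight $2$, and $v_{s,j}$ of order and weight $3$. In
both cases $1\leq j\leq m$ and $0<s<jd/2$, and their dimensions are
$jd+2s+1$ and $jd+4s+1$ respectively. This gives the following
presentations, in which $u,u'$ and $v,v'$ range over these classes.

\begin{cor}\label{proj}
For any $m\geq1$, there are ring isomorphisms
\[
H^*(SP^2(\bK P^m))\;\cong\;
\bZ[r_j,u_{s,j}]\big/(M_{ijk},\;2u,\;ur_i,\;uu')
\]
and
\begin{multline*}
H^*(SP^3(\bK P^m))\;\cong\;\\
\bZ[r_j,u_{s,j},v_{s,j}]\big/
\big(M_{ijkl},\;2u,\;3v,\;u(r_ir_j-r_{i+j}),\;vr_i,\;uu',\;uv,\;vv'\big).
\end{multline*}
\end{cor}

The first ring is that of \cite[Theorem 1.1]{br}, whose classes $g$
and $h$ are $r_1$ and $r_1^2-r_2$.

\setcounter{equation}{0}
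\renewcommand{\theequation}{A.\arabic{equation}}

\section*{Appendix A}

Each table lists additive generators beneath their dimensions.
Monomials in the classes $r$ have infinite order.

\begin{exa}
Corollary \ref{proj} gives the following basis for
$H^*(SP^3(\bC P^2))$, where $u=u_{1,2}$ has order $2$ and $v=v_{1,2}$
has order $3$.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|c|}
\hline
0&2&4&6&7&8&9&10&11&12\\
\hline
\rule{0em}{1.1em}1&r_1&r_1^2,\ r_2&r_1^3,\ r_1r_2&u&r_1^2r_2,\ r_2^2&
ur_1,\ v&r_1r_2^2&ur_2&r_2^3\\
\hline
\end{array}
\]
The remaining non-zero products follow from $r_1^4=6r_1^2r_2-3r_2^2$,
$r_1^3r_2=3r_1r_2^2$, $r_1^2r_2^2=r_2^3$ and $ur_1^2=ur_2$.
\end{exa}

\begin{exa}
For $SP^4(\bH P^1)=SP^4(S^4)$, the relevant sequences are $(1)$,
$(2,0,1)$ and $(3,1,1)$ at $p=2$, and $(1)$ at $p=3$. Only $(3,1,1)$
is critical. Theorem \ref{even} gives the following basis.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|}
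\hline
0&4&7&8&9&11&12&13&14&15&16\\
\hline
\rule{0em}{1.1em}1&r&u&r^2&v&ur,\ u'&r^3&t,\ vr&u^2&ur^2&r^4\\
\hline
\end{array}
\]
The classes $u$, $v$, $u'$ and $t$ have orders $2$, $3$, $2$ and $4$.
The weights of $r$, $u$, $v$, $u'$ and $t$ are $1$, $2$, $3$, $4$ and
$4$, and every monomial of weight greater than $4$ vanishes. The
non-zero square $u^2$ arises from the critical pair, by
\eqref{psicrit}.
\end{exa}

\end{document}
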